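\documentclass[12pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\One}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\title{Renormalization and Monodromy, One Cycle at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Kreimer and Yeats that extracting
subgraphs of a Feynman graph cointeracts with cutting and contracting its
edges. Their algebra is both a subspace and a quotient of a polynomial algebra
on fundamental cycles. We treat it as a quotient in the last tensor factor and
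as a subspace in the others. Both sides of the cointeraction identity then
extend to algebra morphisms, so only the one-loop case has to be checked, and
there the identity is the distributive law.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Two kinds of operations on a Feynman graph govern the function to which it
evaluates. Extracting subgraphs organizes renormalization, by means of a
coproduct \cite{CK}. Cutting and contracting edges organizes thresholds and
monodromy \cite{BK}, by means of an incidence coaction \cite{ABDG,Kr}.

For a graph with a chosen spanning tree, Kreimer and Yeats \cite{KY} realize
these operations as two maps $\Delta_c$ and $\rho$ on a single algebra $\cA$.
Their cointeraction theorem \cite[Theorem~C.2]{KY} says that $\rho$ respects
the unit, the product and the counit, and that
\[
m_{1,3,24}\circ(\rho\otimes\rho)\circ\Delta_c=(\Delta_c\otimes\id)\circ\rho,
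\]
where $m_{1,3,24}$ multiplies the second tensor factor into the fourth. Thus
it does not matter whether one extracts subgraphs before or after cutting.
Their proof expands both sides at arbitrary loop order and reindexes a sum over
three sets subject to six conditions. A second reindexing shows that $\rho$ is
multiplicative. Dallaway and Yeats \cite{DY} review the construction and go on
to a formulation without a chosen tree. We know of no other proof of the
theorem for $\cA$.

One would like to check the identity on generators only. For free algebras
this is a standard device, see for instance Carlier \cite[Lemma~5.2]{Car}.
Suitable generators are already in \cite[Section~C.4]{KY}, where $\cA$ is
described, after the theorem has been proved, as a quotient of a polynomial
algebra on fundamental cycles, and both maps are written on the variables.
However, $\Delta_c$ is not multiplicative on $\cA$, so the identity cannot be
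passed down to this quotient.

The idea of the present paper is to take the quotient in the last tensor factor
only. That is the one place where the identity uses the product of $\cA$. In
the other factors we are free to embed $\cA$ linearly in the polynomial
algebra. Then $\Delta_c$ and $\rho$ both extend to algebra morphisms, the
identity reduces to a one-line check on a single cycle, and the
multiplicativity of $\rho$ needs no further sum. The proof covers every choice
of forbidden tadpoles and uses no result from the works cited.

\subsection*{Organization of the paper}
Section~\ref{sec setup} recalls the objects of \cite{KY}.
Section~\ref{sec coint} proves the theorem and works through a two-loop
example, and Section~\ref{sec concl} concludes. As in the proof given in
\cite{KY}, \emph{cointeraction} means the four identities of
Theorem~\ref{thm main} on the appropriate subspaces. Those subspaces are called
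bialgebras in \cite{KY}, but they do not satisfy all the usual axioms.
Appendix~\ref{app} explains this and gives polynomial versions which do.

\section{Graphs with a fixed spanning tree}\label{sec setup}
The definitions in this section are those of \cite[Section~C.3]{KY}.

\subsection{Symbols}
Fix finite sets $E_T$ and $E_L$, a subset $E_M\subseteq E_L$, and a subset
$f(e)\subseteq E_T$ for each $e\in E_L$. For a graph with a spanning tree,
$E_T$ consists of the tree edges and $E_L$ of the other edges, $f(e)$ is the
tree path which closes $e$ to its fundamental cycle, and $E_M$ lists the edges
which may not become tadpoles. We assume nothing about these data. Write
$f(B)=\bigcup_{e\in B}f(e)$ for $B\subseteq E_L$, and $a_e=a\cap f(e)$ for
$a\subseteq E_T$.

A \emph{symbol} is an expression $w=B^{[a,b]}$ with $B\subseteq E_L$ and
$a\subseteq b\subseteq f(B)$. It stands for the union of the fundamental cycles
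of $B$, with $a$ cut and $f(B)\setminus b$ contracted. We call $B$ its
\emph{support} and $a,b$ its lower and upper \emph{ends}. Its
\emph{restriction} to $S\subseteq B$ is
\[
w|_S=S^{[a\cap f(S),\,b\cap f(S)]}.
\]
Let $\cA$ be the $\mathbb{Q}$-vector space with the symbols as basis. We
abbreviate $\{e\}^{[a,b]}$ to $e^{[a,b]}$.

\subsection{The product}
The product $m$ is given by
\[
B^{[a,b]}\,{B'}^{[a',b']}=(B\cup B')^{[a\cup a',\,b\cup b']}
\]
if $B\cap B'=\emptyset$ and, on $f(B)\cap f(B')$, the set $a$ agrees with $a'$
and $b$ agrees with $b'$. In all other cases the product is $0$. The unit is
$\One=\emptyset^{[\emptyset,\emptyset]}$.

Agreement of $a$ and $a'$ says exactly that $a\cup a'$ meets $f(B)$ in $a$ and
$f(B')$ in $a'$. So the definition can be read as follows.
\begin{itemize}
\item[$(*)$] A product of symbols is the unique symbol which restricts to each
factor and whose support is the disjoint union of theirs. It is $0$ if there is
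no such symbol.
\end{itemize}
As restriction is transitive, $(*)$ passes from two factors to any number of
factors, however bracketed. In particular $\cA$ is associative and commutative.

\subsection{The maps $\Delta_c$ and $\rho$}
Call $c\subseteq f(B)$ \emph{allowed} for $B$ if $c_e\neq\emptyset$ for all
$e\in B\cap E_M$, that is, if contracting $f(B)\setminus c$ leaves no forbidden
tadpole. For $w=B^{[a,b]}$ put\footnote{The set $B_2$ in the formula for
$\Delta_c$ in \cite{KY} is a misprint for $B_1$, as the proof there shows.}
\[
\Delta_c(w)=\sum_{\substack{S\subseteq B\\ f(S)\cap a=\emptyset}}
   w|_S\otimes w|_{B\setminus S},
\qquad
\rho(w)=\sum_{\substack{a\subseteq c\subseteq b\\ c\text{ allowed for }B}}
   B^{[a,c]}\otimes B^{[c,b]}.
\]
The counit $\hat\One$ is $1$ on $\One$ and $0$ on all other symbols.

Let $\cA_p$ be spanned by the symbols whose lower end is empty, and $\cA_e$ by
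those whose lower end is allowed. (The subscripts are labels taken from
\cite{KY}.) Both conditions can be tested one edge of the support at a time, so
by $(*)$ both spaces are subalgebras.

\section{Cointeraction}\label{sec coint}

\subsection{Extension to polynomials}
Let $\cF$ be the polynomial algebra over $\mathbb{Q}$ in variables
$x_e^{[a,b]}$, where $e\in E_L$ and $a\subseteq b\subseteq f(e)$. Define a
linear map $\iota:\cA\to\cF$ and an algebra morphism $\pi:\cF\to\cA$ by
\[
\iota\big(B^{[a,b]}\big)=\prod_{e\in B}x_e^{[a_e,b_e]},
\qquad
\pi\big(x_e^{[a,b]}\big)=e^{[a,b]}.
\]
By $(*)$ we have $\pi\iota=\id$, so $\iota$ is injective. Next define algebra
morphisms
\begin{align}
\Delta'&:\cF\to\cF\otimes\cF, &
x_e^{[a,b]}&\mapsto
  \delta_{a,\emptyset}\,x_e^{[a,b]}\otimes 1+1\otimes x_e^{[a,b]},
  \label{eq Delta}\\
\rho'&:\cF\to\cF\otimes\cA, &
x_e^{[a,b]}&\mapsto\sum_c x_e^{[a,c]}\otimes e^{[c,b]},
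  \label{eq rho}
\end{align}
where $c$ runs over the sets allowed for $\{e\}$ with
$a\subseteq c\subseteq b$. It is essential that the second factor of $\rho'$
lies in $\cA$. With this choice the two morphisms extend our two maps.

\begin{lem}\label{lem extend}
$\Delta'\iota=(\iota\otimes\iota)\Delta_c$ and
$\rho'\iota=(\iota\otimes\id)\rho$.
\end{lem}

\begin{proof}
Let $w=B^{[a,b]}$ and multiply out over $e\in B$. In $\Delta'\iota(w)$, taking
the first summand of \eqref{eq Delta} exactly for $e\in S$ gives
$\iota(w|_S)\otimes\iota(w|_{B\setminus S})$ if $f(S)\cap a=\emptyset$, and $0$
otherwise.

In $\rho'\iota(w)$ there is one term
\[
\prod_{e\in B}x_e^{[a_e,c(e)]}\otimes\prod_{e\in B}e^{[c(e),b_e]}
\]
for each family of allowed sets $c(e)$ with $a_e\subseteq c(e)\subseteq b_e$.
By $(*)$ its second factor vanishes unless there is a set $c\subseteq f(B)$,
necessarily unique, with $c(e)=c_e$ for all $e\in B$. In that case the term is
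$\iota(B^{[a,c]})\otimes B^{[c,b]}$, and the conditions on the family say
exactly that $a\subseteq c\subseteq b$ and $c$ is allowed for $B$.
\end{proof}

\subsection{The cointeraction theorem}
Write
$m_{1,3,24}(w_1\otimes w_2\otimes w_3\otimes w_4)=w_1\otimes w_3\otimes w_2w_4$.

\begin{thm}[Kreimer and Yeats, Theorem C.2 of \cite{KY}]\label{thm main}
The following hold on all of $\cA$.
\begin{enumerate}
\item $\rho(\One)=\One\otimes\One$.
\item $m_{1,3,24}\circ(\rho\otimes\rho)\circ\Delta_c
       =(\Delta_c\otimes\id)\circ\rho$.
\item $\rho(uv)=\rho(u)\rho(v)$ for all $u,v\in\cA$.
\item $(\hat\One\otimes\id)\rho(w)=\hat\One(w)\One$ for all $w\in\cA$.
\end{enumerate}
Moreover
\[
\Delta_c(\cA_p)\subseteq\cA_p\otimes\cA_p,\qquad
\rho(\cA_e)\subseteq\cA_e\otimes\cA_e,\qquad
\rho(\cA_p)\subseteq\cA_p\otimes\cA_e,
\]
so $\rho$ puts $(\cA_p,m,\Delta_c)$ and $(\cA_e,m,\rho)$ in cointeraction.
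\end{thm}

\begin{proof}
Statements (1) and (4) hold because $\rho$ preserves supports, $\One$ is the
only symbol with empty support, and $\emptyset$ is allowed for $\emptyset$.

For (2), consider $m_{1,3,24}(\rho'\otimes\rho')\Delta'$ and
$(\Delta'\otimes\id)\rho'$. Since $\cA$ is commutative, both are algebra
morphisms $\cF\to\cF\otimes\cF\otimes\cA$. Both send $x_e^{[a,b]}$ to
\begin{equation}\label{eq oneloop}
\sum_c\Big(\delta_{a,\emptyset}\,x_e^{[a,c]}\otimes 1
   +1\otimes x_e^{[a,c]}\Big)\otimes e^{[c,b]},
\end{equation}
so they are equal. By Lemma~\ref{lem extend}, their composites with $\iota$ are
the two sides of (2) followed by the injective map
$\iota\otimes\iota\otimes\id$. This proves (2).

For (3), we may take $u$ and $v$ to be symbols. If $uv\neq0$, then
$\iota(uv)=\iota(u)\iota(v)$ by $(*)$. Apply the algebra morphism
$(\pi\otimes\id)\rho'$, which sends $\iota(w)$ to $\rho(w)$ by
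Lemma~\ref{lem extend}. If $uv=0$, then every term of $\rho(u)\rho(v)$
vanishes, as also noted in \cite{KY}: overlapping supports or disagreeing lower
ends persist in the first tensor factor, and disagreeing upper ends persist in
the second.

Finally, restrictions of a symbol with empty lower end have empty lower end.
In a term $B^{[a,c]}\otimes B^{[c,b]}$ of $\rho(w)$, the first factor has the
support and lower end of $w$, and the second has an allowed lower end. This
gives the three inclusions.
\end{proof}

\begin{rem}
The check \eqref{eq oneloop} is the distributive law for matrices. Fix $e$, and
let $Z$ and $X$ be the triangular matrices, indexed by the subsets of $f(e)$,
with entries $x_e^{[a,b]}$ and $e^{[a,b]}$. Let $P$ and $D$ be the diagonal
projections onto the index $\emptyset$ and onto the allowed indices. With
subscripts marking tensor factors, $\Delta'Z=PZ_1+Z_2$ and $\rho'Z=Z_1DX_2$, so
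the identity to be checked is
\[
PZ_1DX_3+Z_2DX_3=(PZ_1+Z_2)DX_3 .
\]
The reading of cointeraction as distributivity is familiar at the level of
characters, see Foissy \cite[Proposition~3]{Foissy}.
\end{rem}

\subsection{Example}
The Dunce's cap shows why the tensor factors have to be treated differently.
Take a triangle with edges $g,s,t$, add an edge $h$ parallel to $t$, and let
$E_T=\{s,t\}$. Writing sets as words, $f(g)=st$ and $f(h)=t$. Forbid all
tadpoles. The whole graph is $w=(gh)^{[\emptyset,st]}$, with
$\iota(w)=x_g^{[\emptyset,st]}x_h^{[\emptyset,t]}$, and
\begin{align*}
\rho'\big(x_g^{[\emptyset,st]}\big)
 &=x_g^{[\emptyset,s]}\otimes g^{[s,st]}+x_g^{[\emptyset,t]}\otimes g^{[t,st]}
   +x_g^{[\emptyset,st]}\otimes g^{[st,st]},\\
\rho'\big(x_h^{[\emptyset,t]}\big)&=x_h^{[\emptyset,t]}\otimes h^{[t,t]}.
\end{align*}
The first of the three terms in the product involves the monomial
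$y=x_g^{[\emptyset,s]}x_h^{[\emptyset,t]}$. This is not in $\iota(\cA)$, as it
contracts $t$ in one cycle and keeps it in the other. Its partner
$g^{[s,st]}h^{[t,t]}$ is zero in $\cA$, and the remaining terms give
\[
\rho(w)=(gh)^{[\emptyset,t]}\otimes(gh)^{[t,st]}
       +(gh)^{[\emptyset,st]}\otimes(gh)^{[st,st]}.
\]
With polynomials in the last factor, the unwanted term would have survived.
On the other hand $\pi(y)=0$, while
\[
(\pi\otimes\pi)\Delta'(y)=g^{[\emptyset,s]}\otimes h^{[\emptyset,t]}
   +h^{[\emptyset,t]}\otimes g^{[\emptyset,s]}\neq0 .
\]
So $\Delta'$ does not descend along $\pi$, and we could not have taken the
quotient in all factors either.

\section{Conclusions}\label{sec concl}
For a single cycle, renormalization and cutting are compatible because the
lower end of the interval decides whether the cycle can be extracted, and
$\rho$ leaves that end unchanged in its first factor. With several cycles there
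is one further requirement, that they treat their common tree edges alike. The
product of $\cA$ in the last tensor factor enforces this on its own. The
cointeraction at every loop order is therefore a product of copies of the
one-loop identity \eqref{eq oneloop}.

\appendix
\section{Bialgebra axioms}\label{app}
Nothing in this appendix is used above. We record which of the remaining
bialgebra axioms hold for $\cA_p$ and $\cA_e$, and how to obtain all of them.

\subsection{The algebras $\cA_p$ and $\cA_e$}
Both maps are coassociative. On $w=B^{[a,b]}$, either iterate of $\Delta_c$ is
the sum of $w|_{S_1}\otimes w|_{S_2}\otimes w|_{S_3}$ over the decompositions
$B=S_1\,\dot\cup\,S_2\,\dot\cup\,S_3$ with $f(S_1\cup S_2)\cap a=\emptyset$.
Either iterate of $\rho$ is the sum of
$B^{[a,c]}\otimes B^{[c,d]}\otimes B^{[d,b]}$ over allowed $c,d$ with
$a\subseteq c\subseteq d\subseteq b$. The terms $S=\emptyset$ and $S=B$ show
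that $\hat\One$ is a counit for $(\cA_p,\Delta_c)$. With
$\varepsilon(B^{[a,b]})=\delta_{a,b}$, we have
$(\varepsilon\otimes\id)\rho(w)=w$ if $a$ is allowed, and
$(\id\otimes\varepsilon)\rho(w)=w$ if $b$ is allowed. Supersets of allowed sets
are allowed, so $\varepsilon$ is a counit for $(\cA_e,\rho)$. Likewise $\rho$
is a counital coaction on the span of the symbols with allowed upper end,
called $\cA_m$ in \cite{KY}. It vanishes on all other symbols.

Two multiplicativity axioms fail. Take $e$ with $f(e)\neq\emptyset$. The symbol
$u=e^{[\emptyset,f(e)]}\in\cA_p$ has $u^2=0$ but
$\Delta_c(u)^2=2\,u\otimes u$. The symbol $v=e^{[f(e),f(e)]}\in\cA_e$ has
$v^2=0$ but $\varepsilon(v)^2=1$. So the word bialgebra cannot be taken in its
strict sense for these two spaces. Both $\varepsilon$ and
$\Delta_c=(\pi\otimes\pi)\Delta'\iota$ do respect every nonzero product of
symbols.

\subsection{Polynomial versions}
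Let $\cF_p\subseteq\cF$ be generated by the variables with empty lower end and
allowed upper end, and $\cF_e\subseteq\cF$ by those with allowed lower end. Let
$\rho'':\cF\to\cF\otimes\cF$ be the algebra morphism given by \eqref{eq rho}
with $x_e^{[c,b]}$ in place of $e^{[c,b]}$. This is essentially the structure
of \cite[Section~C.4]{KY} before the quotient is taken, and the standard
argument on generators applies to it.

\begin{prop}
$(\cF_p,\Delta')$ and $(\cF_e,\rho'')$ are bialgebras in the usual sense, and
$\rho'':\cF_p\to\cF_p\otimes\cF_e$ is a counital coaction satisfying the four
identities of Theorem~\ref{thm main}.
\end{prop}

\begin{proof}
Take as counits the algebra morphisms $x_e^{[a,b]}\mapsto0$ on $\cF_p$ and
$x_e^{[a,b]}\mapsto\delta_{a,b}$ on $\cF_e$. All maps are now algebra
morphisms. This gives (1) and (3) and reduces everything else to a single
variable. The variables of $\cF_p$ are primitive for $\Delta'$. On a variable,
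$\rho''$ has the same formula as $\rho$ on $e^{[a,b]}$, so its ranges,
coassociativity and counit laws follow as above. Both sides of (4) vanish on a
variable, and both sides of (2) give \eqref{eq oneloop} with $x_e^{[c,b]}$ in
the last factor.
\end{proof}

\begin{thebibliography}{9}
\bibitem{ABDG} S.~Abreu, R.~Britto, C.~Duhr and E.~Gardi,
\emph{Diagrammatic Hopf algebra of cut Feynman integrals: the one-loop case},
arXiv:1704.07931.

\bibitem{BK} S.~Bloch and D.~Kreimer,
\emph{Cutkosky rules and Outer Space}, arXiv:1512.01705.

\bibitem{Car} L.~Carlier,
\emph{Hereditary species as monoidal decomposition spaces, comodule bialgebras,
and operadic categories}, arXiv:1903.07964.

\bibitem{CK} A.~Connes and D.~Kreimer,
\emph{Hopf algebras, renormalization and noncommutative geometry},
Commun.\ Math.\ Phys.\ \textbf{199} (1998), 203--242, arXiv:hep-th/9808042.

\bibitem{DY} W.~Dallaway and K.~Yeats,
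\emph{Some results on Landau poles and Feynman diagram cut structure by Hopf
algebra}, arXiv:2210.01164.

\bibitem{Foissy} L.~Foissy,
\emph{Commutative and non-commutative bialgebras of quasi-posets and
applications to Ehrhart polynomials}, arXiv:1605.08310.

\bibitem{Kr} D.~Kreimer,
\emph{Outer Space as a combinatorial backbone for Cutkosky rules and
coactions}, arXiv:2010.11781.

\bibitem{KY} D.~Kreimer and K.~Yeats,
\emph{Algebraic interplay between renormalization and monodromy},
arXiv:2105.05948.
\end{thebibliography}
\end{document}
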